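\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\V{\mathcal V}
\newcommand\eps{\varepsilon}
\newcommand\step[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Receding waves in heterogeneous media]{Receding waves of a monostable free boundary problem in heterogeneous media: ordering, convergence and multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t=du_{xx}+f(x,u)$ on a range $[g(t),\infty)$ whose edge moves so as to keep the density there at a preferred level $\delta$. When $\delta$ is more than the environment can sustain, the edge retreats and the problem has no comparison principle. Cao, Du and Ni showed that for $f=f(u)$ all solutions approach a single receding wave. Here $f$ depends on $x$. We prove that in an arbitrary monostable medium receding waves exist and are totally ordered by the velocity of their fronts. In every periodic monostable medium each solution converges to a pulsating receding wave, and so has an asymptotic speed. This speed is not determined by the medium: there are periodic media, with $f$ strictly concave in $u$, in which one open set of initial data retreats as slowly as we please and another as fast as we please. Under an explicit additional condition on $f$, and with no recurrence assumption on the medium, the wave is unique and attracts every solution exponentially. In stationary ergodic media this gives a deterministic speed.
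\end{abstract}

\maketitle

\section{Introduction and basic results}

The equation
\begin{equation}\label{RD}
u_t=du_{xx}+f(x,u),\quad t>0,\ x\in\R,
\end{equation}
describes a population which disperses and reproduces in a habitat whose quality varies from place to place. When $f$ is monostable and is constant or periodic in $x$, a localized population spreads at a speed that depends only on the medium \cite{AW,W}. The same holds for the Stefan type model of Du and Lin \cite{DuLin}, in which the range has sharp edges. If spreading occurs there, its speed is that of a semi-wave, and this semi-wave is unique up to translation. See \cite{DMZ} for homogeneous media, and \cite{DuLiang,Liang} for periodic and almost periodic media of KPP type.

A range cannot shrink in these models. Du \cite{Du} introduced an edge law that allows both advance and retreat: no individuals cross the edge, and the edge moves so that the density there equals a preferred value $\delta$. Suppose that $f=f(u)$ satisfies
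\[
{\bf(f_m)}:\quad f\in C^1,\ f(0)=f(1)=0,\ f'(0)>0>f'(1),\ (1-u)f(u)>0\mbox{ for }0<u\ne1 .
\]
Then a bounded range spreads if $\delta<1$ \cite{Du} and collapses to a point if $\delta>1$ \cite{DLNS}. For $\delta>1$ and a half-line range $[g(t),\infty)$, Cao, Du and Ni \cite{CDN} proved that $g'(t)$ tends to a positive constant and that $u(t,g(t)+\cdot)$ tends uniformly to a receding wave profile. Both limits are independent of the initial data.

Other work on this edge law covers advancing fronts in time-periodic media \cite{DMW}, radial solutions \cite{CCTZ}, and advection and shifting environments (see the references in \cite{CCTZ}). Receding travelling waves of a related homogeneous model are studied in \cite{EMS}, and pulsating waves for a related problem from solid combustion in \cite{MW}. We know of no result on the long-time behaviour of a receding edge in a periodic, random or general $x$-dependent habitat.

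This paper treats the problem
\begin{equation}\label{P}
\begin{cases}
u_t-du_{xx}=f(x,u),&t>0,\ x>g(t),\\
u(t,g(t))=\delta,&t>0,\\
g'(t)=-\frac d\delta u_x(t,g(t)),&t>0,\\
g(0)=g_0,\quad u(0,x)=u_0(x),&x\ge g_0,
\end{cases}
\end{equation}
with $u_0$ in the class used in \cite{CDN},
\[
\mathcal X(g_0):=\{u_0\in C^2([g_0,\infty)):\ \|u_0\|_{C^2}<\infty,\ \inf u_0>0,\ u_0(g_0)=\delta\}.
\]
Here $\delta-u$ solves a supercooled Stefan problem with a source. Ordered initial data do not stay ordered, and the phase plane analysis of the homogeneous case is not available.

Throughout we assume that the medium is monostable and that $\delta$ cannot be sustained in it, in the following sense.
\begin{itemize}
\item[${\bf(f_1)}$] $f\in C^1(\R\times[0,\infty))$ and $f(x,0)=0$. On each set $\R\times[0,M]$, $f_x$ and $f_u$ are bounded and $f_u$ is uniformly continuous.
\item[${\bf(f_2)}$] Equation \eqref{RD} has a steady state $p$ with $0<\inf p\le\sup p<\delta$. For each constant $m>0$, the solution $V_m$ of \eqref{RD} with initial value $m$ tends to $p$ uniformly as $t\to\infty$. Moreover $d\varphi''+f_u(x,p)\varphi\le-2\gamma\varphi$ for some $\gamma>0$ and some positive $\varphi\in C^2(\R)$ with $\varphi$, $1/\varphi$ and $\varphi'$ bounded.
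\item[${\bf(f_3)}$] $\sup_{\R\times[\delta,M]}f<0$ for each $M\ge\delta$.
\end{itemize}
These conditions hold under ${\bf(f_m)}$ with $\delta>1$. Condition ${\bf(f_2)}$ also holds whenever $\sup\partial_u(f/u)<0$ and a steady state with $0<\inf p\le\sup p<\delta$ exists. In that case one takes $\varphi=p$ and uses time-dependent multiples of $p$ as upper and lower solutions.

\begin{theorem}\label{th1}
For each $u_0\in\mathcal X(g_0)$, problem \eqref{P} has a unique classical solution, defined for all $t>0$. For all large $t$ we have $u\le\delta$, and $g'(t)$ lies between two positive constants.
\end{theorem}

A \emph{receding wave} is a solution $(U,G)$ of the first three equations of \eqref{P} for all $t\in\R$, with $0<\inf U\le\sup U<\infty$ and $\sup|G'|<\infty$. We shall see that $\inf G'>0$. The \emph{velocity profile} of the wave is $w(x):=G'(G^{-1}(x))$, the velocity with which the front passes $x$. Our first main result needs no further assumption on the medium.

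\begin{theorem}\label{th2}
Receding waves exist. Each of them satisfies $U_t>0$, and $U-p\to0$ exponentially as $x-G(t)\to\infty$. If the velocity profiles of two receding waves agree at one point, then the waves coincide up to a shift in time. Thus distinct profiles are strictly ordered on $\R$. There is a slowest profile $w_-$ and a fastest profile $w_+$.
\end{theorem}

When $f$ is $L$-periodic in $x$, a receding wave is called \emph{pulsating} if for some $\Theta>0$
\[
G(t+\Theta)=G(t)+L,\qquad U(t+\Theta,x+L)=U(t,x).
\]
Its mean speed is $L/\Theta$.

\begin{theorem}\label{th3}
Let $f$ be $L$-periodic in $x$. For each $u_0\in\mathcal X(g_0)$ there is a pulsating receding wave $(U,G)$ such that, with $\tau(t):=G^{-1}(g(t))$,
\[
\lim_{t\to\infty}\tau'(t)=1,\qquad \lim_{t\to\infty}\sup_{x\ge g(t)}|u(t,x)-U(\tau(t),x)|=0 .
\]
In particular $g(t)/t$ tends to the mean speed of this wave.
\end{theorem}

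A homogeneous medium has every period, so its limit wave has constant speed, and we recover the convergence proved in \cite{CDN}. The uniqueness of the speed, however, is lost under heterogeneity, even for nonlinearities of KPP type.

\begin{theorem}\label{th4}
Let $d,\delta,L>0$ and $0<c_1<c_2$ be given. There is a $C^2$ function $f$ satisfying ${\bf(f_1)}$--${\bf(f_3)}$, $L$-periodic in $x$ and strictly concave in $u$, which has one pulsating receding wave of mean speed less than $c_1$ and another of mean speed greater than $c_2$. Each of the inequalities
\[
\lim_{t\to\infty}g(t)/t<c_1,\qquad \lim_{t\to\infty}g(t)/t>c_2
\]
holds on a nonempty $C^2$-open subset of $\mathcal X(0)$.
\end{theorem}

A receding front therefore has inertia. By Theorem \ref{th2} its position and velocity determine a wave, and by Theorem \ref{th4} its position alone does not. In the example, a slow front drives ahead of it a large excess population. The medium removes this excess only gradually, which keeps the front slow. A fast front carries only a thin layer, which responds to the spatial average of the growth rate, and this average is negative.

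The next condition excludes this behaviour:
\[
{\bf(f_4)}:\quad \sup\{f(x,p(x))+(\delta-p(x))f_u(x,u):\ x\in\R,\ p(x)\le u\le\delta\}<0 .
\]
For concave $f(x,\cdot)$ it says that the tangent line at $p(x)$ is uniformly negative at $\delta$. For example, let $f=r(x)u(k(x)-u)$ with $r$ and $k$ bounded in $C^1(\R)$ and with positive infima. Then ${\bf(f_1)}$--${\bf(f_4)}$ hold if $\sup k<(2-\delta^{-1}\inf k)\inf k$. This includes $r(x)u(1-u)$ for every such $r$ and every $\delta>1$.

\begin{theorem}\label{th5}
If ${\bf(f_4)}$ holds, the receding wave $(U,G)$ is unique up to a shift in time. For each $u_0\in\mathcal X(g_0)$ there are $t_0\in\R$ and $C,\nu>0$ such that for $t\ge1$
\[
|g(t)-G(t-t_0)|+|g'(t)-G'(t-t_0)|+\|u(t,\cdot)-U(t-t_0,\cdot)\|_{\infty}\le Ce^{-\nu t},
\]
where $u$ and $U$ are extended by $\delta$ to the left of their fronts.
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ be a random function, stationary and ergodic in $x$, which almost surely satisfies ${\bf(f_1)}$--${\bf(f_4)}$. Let $w$ be the velocity profile of its receding wave. Then almost surely, for all $g_0$ and all $u_0\in\mathcal X(g_0)$, we have $g(t)/t\to1/\mathbb E[1/w(0)]>0$.
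\end{corollary}

We do not claim that ${\bf(f_4)}$ is necessary for uniqueness, nor that $\tau(t)-t$ converges in Theorem \ref{th3}.

The proofs rest on a map $\Phi$ acting on velocity profiles. We move the front with a prescribed velocity $v(x)$, solve the Dirichlet problem in the range, and record the velocity $\Phi[v](x)$ which the edge law would require. This map preserves order. For constant $v$ in a homogeneous medium it is the map iterated in the touching method of \cite{CDN}, and a similar map for advancing time-periodic fronts appears in \cite{DGP}. Theorem \ref{th2} comes from a planar separation argument for the time lag between two waves, in the spirit of \cite{Matano}. Theorem \ref{th5} combines a weighted balance of mass with the observation of Crandall and Tartar \cite{CT} that order and conservation give $L^1$ estimates. The Dirichlet problem is handled by the Fife--McLeod barriers \cite{FM} and Chen's squeezing technique \cite{Chen}.

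Theorem \ref{th1} is proved in Section 2. Section 3 states the properties of $\Phi$ and uses them to prove Theorems \ref{th2} and \ref{th3}. Sections 4 and 5 prove Theorems \ref{th4} and \ref{th5}. The two technical lemmas of Subsection 3.1 are proved in Section 6.

\section{Proof of Theorem \ref{th1}}

After rescaling $x$ we may take $d=1$. We write $\xi=x-g(t)$ for the distance to the front under consideration, and we let $K$ bound $|f_u|$ on $\R\times[0,2\delta]$. The maximum principle, the Hopf lemma, and the $L^q$ and Schauder estimates \cite{Lieb} are applied in the variables $(t,\xi)$.

\subsection{Two barriers}
For a given front $g$ consider the Dirichlet problem
\begin{equation}\label{D}
u_t-u_{xx}=f(x,u)\ \mbox{ for }x>g(t),\qquad u(t,g(t))=\delta .
\end{equation}
Part (i) below is a variant of \cite[Lemma 2.2]{CDN}.

\begin{lemma}\label{bar}
Let $g'$ be continuous and bounded on a time interval $I$, and let $u\ge0$ be a bounded solution of \eqref{D} for $t\in I$.
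\begin{itemize}
\item[(i)] Given $m\in(0,\delta)$ and $M>0$, there are $\theta\in(0,1)$ and $b_0\ge1$, depending only on $m,M,\delta$, with the following property. Suppose that $b\ge b_0$ and $g'\le b$, and that $u\ge m$ and $f(x,u)\ge-M$ for $0\le\xi\le1$. If $I$ is unbounded below, or if $I=[0,t_1]$ and $b\ge b_0\|u_x(0,\cdot)\|_\infty$, then $-u_x(t,g(t))\le\theta\delta b$ on $I$.
\item[(ii)] If $u\le\delta$ and $g'\ge0$ during $[t-1,t]$, then
\[
\delta-u(t,x)\ge c_0(1-e^{-\xi})\ \mbox{ for }\xi\ge0,\qquad c_0:=\inf_x|f(x,\delta)|/(K+2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\theta=(1-m/(2\delta))^{1/2}$, $\beta=b/\theta$ and $B=m/2+\theta^2\delta e^{-\beta\xi}$. Then $B=\delta$ at $\xi=0$. Define $\xi_b$ by $B(\xi_b)=m$. If $b_0$ is large, then $\xi_b\le1$, and on $[0,\xi_b]$
\[
B_t-B_{xx}\le-(1-\theta)\beta^2m/2\le-M,\qquad B_\xi\le-\beta m/2 .
\]
So $B-u$ is a lower solution of $z_t=z_{\xi\xi}+g'z_\xi$ which is nonpositive at $\xi=0$ and $\xi=\xi_b$. If $I=[0,t_1]$, it is nonpositive at $t=0$ once $b_0\ge2/m$. If $I$ is unbounded below, we use the exponential decay of $(B-u)_+$ and let the initial time tend to $-\infty$. In both cases $B\le u$, whence $-u_x(t,g(t))\le\theta^2\delta\beta=\theta\delta b$.

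(ii) The function $z=\delta-u\ge0$ satisfies $z_t-z_{xx}+Kz\ge(K+2)c_0$. Since $g'\ge0$, the function $c_0(s-t+1)(1-e^{-(x-g(s))})$ is a lower solution for $s\in[t-1,t]$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{th1}]
The contraction argument of \cite[Theorem 2.1]{CDN} gives local existence, uniqueness and continuous dependence on $u_0$. It applies here because $f(\xi+g,u)$ is Lipschitz in $(g,u)$.

Let $M_0=\sup u_0\ge\delta$ and $M=\sup_{\R\times[0,M_0]}|f|$. By ${\bf(f_3)}$ we have $u\le M_0$ and $V_{\inf u_0}\le\delta$. Hence $u\ge V_{\inf u_0}\ge m$ for some $m\in(0,\delta)$, by ${\bf(f_1)}$ and ${\bf(f_2)}$. Take $b>|g'(0)|$ with $b\ge b_0(1+\|u_0'\|_\infty)$. At a first time where $g'=b$, Lemma \ref{bar}(i) would give $g'\le\theta b$. So $g'<b$ throughout.

Next, on $0\le\xi\le1/\beta$ the function $\bar u=\delta+2M_0(1-e^{-\beta\xi})$ satisfies
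\[
\bar u_t-\bar u_{xx}\ge2M_0\beta(\beta-b)/e\ge M
\]
for large $\beta$, and then $\bar u\ge u$ on the parabolic boundary. Thus $g'\ge-2M_0\beta/\delta$. The $L^q$ and Schauder estimates now bound $\|u(t,\cdot)\|_{C^2}$ uniformly away from $t=0$, so the solution is global.

Finally, let $f\le-\eta<0$ on $\R\times[\delta,M_0]$. Comparison gives $u\le\max\{M_0-\eta t,\delta\}$. So $u\le\delta$ and $g'\ge0$ for $t\ge M_0/\eta$. One unit of time later, $g'\ge c_0/\delta$ by Lemma \ref{bar}(ii).
\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}}

\subsection{Prescribed fronts}
Solutions of \eqref{D} with $u\le\delta$ are extended by $\delta$ to $x\le g(t)$. If two of them satisfy $g_1\le g_2$ and $u_1\le u_2$ initially, then $u_1\le u_2$ at later times, by comparison in $x>g_2(t)$.

Fix $0<\underline c\le c_0/\delta$ and $\bar c>\max\{\underline c,b_0\}$, where $b_0$ corresponds to $m=\inf p$ and $M=\sup_{\R\times[0,\delta]}|f|$. Suppose that $0\le u\le\delta$ solves \eqref{D} with $\underline c\le g'\le\bar c$. After one unit of time, the $L^q$ estimates bound the $\frac14$-H\"older constant of $u_x(t,g(t))/\delta$, as a function of $x=g(t)$, by some $\Lambda_0(\underline c,\bar c)$. For $\Lambda\ge\Lambda_0$ we set
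\[
\V=\{v:\R\to[\underline c,\bar c]\ :\ |v(x)-v(y)|\le\Lambda|x-y|^{1/4}\}.
\]
This set is compact for locally uniform convergence, and it is closed under translations, maxima and minima. We enlarge it when convenient. For $v\in\V$ put
\[
T_v(x)=\int_0^x\frac{dy}{v(y)},\qquad g_v=T_v^{-1}.
\]
The positive constants $c,C,\kappa,\mu$ depend on $f$, $\delta$, $\V$ and any indicated parameters, but not on $v$.

\begin{lemma}\label{LU}
For $v\in\V$, problem \eqref{D} with $g=g_v$ has a unique solution $U_v$, defined for all $t\in\R$, with $\inf U_v>0$ and $U_v\le\delta$. For $\xi\ge0$ we have $U_v>p$ and
\begin{equation}\label{tail}
U_v-p+|\partial_x(U_v-p)|+\partial_tU_v\le Ce^{-\kappa\xi},\qquad \partial_tU_v\ge c_R\ \mbox{ if }\xi\le R .
\end{equation}
If $u$ solves the same problem for $t>t_0$ and $0<m\le u(t_0,\cdot)\le\delta$, then for $t\ge t_0+1$
\begin{equation}\label{forget}
\|u(t,\cdot)-U_v(t,\cdot)\|_\infty+|\partial_x(u-U_v)(t,g_v(t))|\le C_me^{-\mu(t-t_0)} .
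\end{equation}
\end{lemma}

We define
\[
\Phi[v](x):=-\frac1\delta\,\partial_xU_v(T_v(x),x).
\]

\begin{lemma}\label{LPhi}
The map $\Phi$ sends $\V$ into $\V$, and $\Phi[v]$ and $U_v$ depend continuously on $v$ for locally uniform convergence. Let $v_1,v_2\in\V$ and $S=1/v_1-1/v_2$.
\begin{itemize}
\item[(i)] If $\ell>0$, $R\ge2\ell$ and $v_1\le v_2$ on $[x-R,x]$, then
\[
\Phi[v_2](x)-\Phi[v_1](x)\ge c_\ell\int_{x-2\ell}^{x-\ell}S\,dy-Ce^{-\mu R}.
\]
In particular $v_1\le v_2$ on $\R$ implies $\Phi[v_1]\le\Phi[v_2]$.
\item[(ii)] If $v_1\le v_2$ on $\R$, then $z(s):=U_{v_1}(T_{v_1}(x)-s,x)-U_{v_2}(T_{v_2}(x)-s,x)$ is nonnegative for $s\ge0$, and $\int_0^\infty z\,ds\ge c\int_{x-2}^{x-1}S\,dy$.
\end{itemize}
\end{lemma}

These two lemmas are proved in Section 6. They reduce \eqref{P} to the equation $v=\Phi[v]$, as follows.

\begin{lemma}\label{red}
{\rm(i)} Up to shifts in time, the receding waves are exactly the pairs $(U_w,g_w)$ with $w\in\V$ and $\Phi[w]=w$.

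{\rm(ii)} Let $(u,g)$ solve \eqref{P}. For a suitable $\V$ there are $v\in\V$ and $t_*\in\R$ such that, for large $t$ and for $x\ge0$,
\begin{equation}\label{almost}
\begin{gathered}
g(t)=g_v(t-t_*),\qquad \|u(t,\cdot)-U_v(t-t_*,\cdot)\|_\infty\le Ce^{-\mu t},\\
|v(x)-\Phi[v](x)|\le Ce^{-\mu x}.
\end{gathered}
\end{equation}
For fixed $g_0$, the set $\V$, the constant $C$ and the starting time depend only on $\|u_0\|_{C^2}$ and a lower bound for $\inf u_0$.
\end{lemma}

\begin{proof}
(i) A fixed point clearly gives a wave. Conversely, let $(U,G)$ be a wave. Repeat the comparisons of Section 2 from an initial time tending to $-\infty$. They give $p\le U\le\delta$ and $G'\ge c_0/\delta$. If $b=\sup G'$ were at least $b_0$, Lemma \ref{bar}(i) would give $b\le\theta b$. So the profile $w$ takes values in $[\underline c,\bar c]$, and $w\in\V$ by the choice of $\Lambda_0$. By Lemma \ref{LU}, $U$ is a time shift of $U_w$. Hence $\Phi[w]=w$.

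(ii) By Theorem \ref{th1} we can set $v(g(t))=g'(t)$ for large $t$. We extend $v$ to the left as a constant and apply \eqref{forget}.
\end{proof}

\subsection{Ordering of the waves}

\begin{proof}[Proof of Theorem \ref{th2}]
\step1 Existence. By Lemma \ref{LPhi}, the iterates $\Phi^n[\underline c]$ increase to a fixed point $w_-$, and $\Phi^n[\bar c]$ decrease to a fixed point $w_+$. Moreover, for $v\in\V$,
\begin{equation}\label{ext}
\Phi[v]\le v\implies w_-\le v,\qquad \Phi[v]\ge v\implies w_+\ge v .
\end{equation}
So $w_-$ and $w_+$ are the extreme profiles. They are periodic if $f$ is. The stated properties of $U$ follow from \eqref{tail}.

\step2 The time lag. Let $w_1,w_2$ be fixed points, and write $U_i,g_i,T_i$ for the associated functions. For each $x$, the function $U_i(\cdot,x)$ increases strictly from $p(x)$ to $\delta$ on $(-\infty,T_i(x)]$. Hence $(t,x)\mapsto(x,U_i(t,x))$ is a homeomorphism from $\{t\le T_i(x)\}$ onto
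\[
\mathcal S=\{(x,\lambda):\ p(x)<\lambda\le\delta\},
\]
which is homeomorphic to a closed half-plane. Let $\tau_i(x,\lambda)\le T_i(x)$ be the time at which $U_i(\cdot,x)$ reaches $\lambda$, and set
\[
\Sigma=\tau_2-\tau_1\ \mbox{ on }\mathcal S,\qquad \sigma(x)=\Sigma(x,\delta)=T_2(x)-T_1(x).
\]
Then $\sigma'(x)=0$ exactly when $w_1(x)=w_2(x)$.

\medskip
{\bf Claim.} \emph{If $\sigma'(y)=0$ and $h<\sigma(y)$, then paths in $\{\Sigma>h\}$ join $(y,\delta)$ to points $(y',\delta)$ with $y'$ arbitrarily negative.}
\medskip

To prove this, regard $\Sigma$ as a function of $(t,x)$ through $\lambda=U_2(t,x)$. For $x>g_2(t)$ and any $k\in\R$, the numbers $\Sigma(t,x)-k$ and $U_1(t-k,x)-U_2(t,x)$ have the same sign. Put $t_0=T_2(y)$ and $D=\{t\le t_0,\ x\ge g_2(t)\}$. Let $\mathcal O$ be the component of $D\cap\{\Sigma>h\}$ containing $(t_0,y)$. It is open in $D$ and path connected. Suppose that the claim fails, so that
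\[
J=\{x\le y:\ (T_2(x),x)\in\mathcal O\}
\]
is bounded. The set $J$ is open in $(-\infty,y]$, and $J\cap\{\sigma\ge\sigma(y)\}$ is compact. So $\sigma$ attains on $J$ a maximum $h^*\ge\sigma(y)$. Let $y^*$ be the leftmost maximum point. Either $y^*=y$ or $y^*$ is an interior local maximum, and in both cases $\sigma'(y^*)=0$. Put
\[
\tilde U(t,x)=U_1(t-h^*,x),\qquad \tilde g(t)=g_1(t-h^*),\qquad \mathcal O^*=\mathcal O\cap\{\Sigma>h^*\}.
\]
We show that $\mathcal O^*$ is empty.

By the choice of $h^*$, the set $\mathcal O^*$ does not meet the front $x=g_2(t)$. Suppose that $(t,x)\in\mathcal O^*$ and $x\le\tilde g(t)$. Then $x\le\tilde g(t_0)\le y$, so the segment from $(t,x)$ to $(T_2(x),x)$ lies in $D$. On this segment $\tilde U=\delta$, and $\sigma(x)>t-T_1(x)\ge h^*$. Thus $\Sigma>h^*$ on the whole segment. This gives $x\in J$ with $\sigma(x)>h^*$, which is impossible. Therefore both $\tilde U$ and $U_2$ solve the equation in $\mathcal O^*$.

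For $t\le t_0$ let $\hat U=\tilde U$ in $\mathcal O^*$ and $\hat U=U_2$ elsewhere. This function is continuous, since $\Sigma=h^*$ on the boundary of $\mathcal O^*$ in $D$. Let $u^s\ge U_2$ be the solution of \eqref{D} with front $g_2$ and $u^s(s,\cdot)=\delta$. The set $\{\hat U>u^s\}$ lies in $\mathcal O^*$, where $\hat U$ and $u^s$ both solve the equation. So it is empty by the maximum principle. Letting $s\to-\infty$ and using \eqref{forget}, we get $\hat U\le U_2$. Since $\tilde U>U_2$ in $\mathcal O^*$, this set is empty.

Consequently $z=U_2-\tilde U\ge0$ in a neighbourhood of $(t^*,y^*)$ in $D$, where $t^*=T_2(y^*)$. Just to the left of $y^*$ we have $\sigma<h^*$, so $\tilde g(t)<g_2(t)$ just before $t^*$. Thus $z$ solves a linear equation there, is positive on the front $x=g_2(t)$ before $t^*$, and vanishes at $(t^*,y^*)$. The strong maximum principle and the Hopf lemma give
\[
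0<z_x(t^*,y^*)=\delta\,(w_1-w_2)(y^*).
\]
This contradicts $\sigma'(y^*)=0$ and proves the claim. Exchanging the indices, we obtain the same statement for $h>\sigma(y)$ and the set $\{\Sigma<h\}$.

\step3 Conclusion. Let $w_1(y)=w_2(y)$, and suppose that $\sigma$ is not constant on $(-\infty,y]$. Exchanging the indices if necessary, we have $\sigma(y_1)<h<\sigma(y)$ for some $y_1<y$ and some $h$. By the claim, a path in $\{\Sigma>h\}$ joins $(y,\delta)$ to a point $(y_0,\delta)$ with $y_0<y_1$. The minimum of $\sigma$ over $[y_0,y]$ is less than $h$, so it is attained at an interior critical point $y'$. By the claim again, a path in $\{\Sigma<h\}$ joins $(y',\delta)$ to a point $(y'',\delta)$ with $y''<y_0$.

These two disjoint paths in $\mathcal S$ join the interlaced boundary points $y''<y_0<y'<y$, contradicting the Jordan curve theorem. So $\sigma$ is constant on $(-\infty,y]$. By Lemma \ref{LU} the two waves, suitably shifted, agree up to time $T_2(y)$. By uniqueness for \eqref{P} they agree for all time.
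\end{proof}

\subsection{Convergence in periodic media}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $v$ from Lemma \ref{red}(ii). Let $\omega\subset\V$ be the set of limit points of $v(\cdot+nL)$ as $n\to\infty$. The map $\Phi$ is continuous and commutes with translation by $L$. So by \eqref{almost} every element of $\omega$ is a fixed point of $\Phi$.

\step1 Every $w\in\omega$ is $L$-periodic. Suppose that $w(L)>w(0)$. We assert that for some $\eps>0$ and all large $n$,
\[
v(nL)\ge w(0)-\eps\implies v((n+1)L)\ge w(0)+\eps .
\]
Otherwise compactness gives $\tilde w\in\omega$ with $\tilde w(0)\ge w(0)$ and $\tilde w(L)\le w(0)<w(L)$, contrary to Theorem \ref{th2}. The assertion shows that $v(nL)\ge w(0)+\eps$ for all large $n$, which contradicts $w\in\omega$. The case $w(L)<w(0)$ is excluded in the same way. So the fixed points $w$ and $w(\cdot+L)$ agree at $0$, and by Theorem \ref{th2} they are equal.

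\step2 The set $\omega$ is a single point. By Step 1, $v((n+1)L)-v(nL)\to0$. Hence the limit points of $v(nL)$ fill an interval $[\alpha,\beta]$. By Theorem \ref{th2} and compactness, $\omega=\{w_\lambda:\alpha\le\lambda\le\beta\}$, where $w_\lambda(0)=\lambda$ and $w_\lambda$ is continuous and strictly increasing in $\lambda$. The function $\Theta(\lambda)=\int_0^Ldx/w_\lambda$ is therefore strictly decreasing.

Suppose that $\alpha<\lambda_0<\lambda^*<\beta$, and let $N\ge2$. Since $w_\beta\in\omega$, there is $X\ge0$ with $v>w_{\lambda^*}$ on $[X,X+NL]$. Since $w_\alpha\in\omega$, there is a first point $x_0>X$ at which $v=w_{\lambda_0}$.

Assume that we have found $\lambda_j<\lambda^*$ and $x_j$ such that $v\ge w_{\lambda_j}$ on $[X,x_j]$, with equality at $x_j$. Then $x_j>X+NL$. Let $\lambda_{j+1}$ be the largest $\lambda\le\lambda^*$ for which $v\ge w_\lambda$ on $[X,x_j-L]$. By \eqref{almost} and Lemma \ref{LPhi}(i),
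\begin{align*}
0=v(x_j)-w_{\lambda_j}(x_j)&\ge c\int_{x_j-2L}^{x_j-L}\Big(\frac1{w_{\lambda_j}}-\frac1v\Big)dx-Ce^{-\mu(x_j-X)}\\
&\ge c\,[\Theta(\lambda_j)-\Theta(\lambda_{j+1})]-Ce^{-\mu(x_j-X)} .
\end{align*}
If $\lambda_{j+1}<\lambda^*$, then $v$ touches $w_{\lambda_{j+1}}$ at some $x_{j+1}\in[X,x_j-L]$, and we continue. The process reaches $\lambda^*$ after finitely many steps. The points $x_j$ exceed $X+NL$ and are at least $L$ apart, so summation gives
\[
0<\Theta(\lambda_0)-\Theta(\lambda^*)\le Ce^{-\mu NL},
\]
with $C$ independent of $N$ and $X$. This fails for large $N$. Hence $\alpha=\beta$.

\step3 We now have $\omega=\{w\}$ and $v(x)-w(x)\to0$ as $x\to\infty$. The wave $(U,G)=(U_w,g_w)$ is pulsating, and $\tau'(t)=v(g(t))/w(g(t))\to1$. By Lemma \ref{LPhi}, $U_{v(\cdot+nL)}\to U_w$ locally uniformly. Together with \eqref{almost}, this gives $u(t,x)-U(\tau(t),x)\to0$ uniformly for bounded $x-g(t)$. For large $x-g(t)$ both functions are close to $p$, by \eqref{tail} and \eqref{almost}.
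\end{proof}

\section{Proof of Theorem \ref{th4}}

By scaling we may assume that $d=\delta=1$ and $L=4$. Fix a smooth $4$-periodic function $\phi$ with $0<\phi\le1$ and $\phi(x)=\cos x$ on $[-1,1]$. Put
\[
a=-\phi''/\phi,\qquad \chi=\sqrt{a^2+(a-1)^2}.
\]
Then $\chi$ is smooth, $\chi\ge|a|$, and $a=\chi=1$ on $[-1,1]$. The mean of $a$ is
\[
\bar a=-\frac14\int_0^4(\phi'/\phi)^2dx<0 .
\]
For small $\eps>0$ define
\begin{equation}\label{ex}
f(x,u)=a(x)u-\eps u\,(u-\eps\phi(x))-\chi(x)\,\eps^{-3}(u-1+\eps)_+^3 .
\end{equation}
This function is $C^2$ and strictly concave in $u$. It satisfies $\partial_u(f/u)\le-\eps$ and $f(x,1)\le-\eps/2$, and $p=\eps\phi$ is a steady state. So ${\bf(f_1)}$--${\bf(f_3)}$ hold. For $0\le u\le1$ we also have $|f|\le M$, with $M$ independent of $\eps$, and
\begin{equation}\label{fprop}
\begin{gathered}
f\le au\ \mbox{ if }u\ge p,\qquad f\ge(a-\eps)u\ \mbox{ if }u\le1-\eps,\\
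f\ge-\eps\ \mbox{ if }|x|\le1 .
\end{gathered}
\end{equation}
We construct smooth periodic profiles $v_1$ and $v_2$, independent of $\eps$, such that $\Phi[v_1]<v_1$ and $\Phi[v_2]>v_2$ for small $\eps$. We take $\V$ large enough to contain them.

\subsection{A slow profile}
Let $b=b_0$ be given by Lemma \ref{bar}(i) for $m=\frac12\min\phi$ and the above $M$. Set $\ell=1/(80b)$ and $\vartheta=1-\ell^2/32$. Let $y$ solve
\[
y_t=y_{xx}+ay\ \mbox{ for }x>-3\ell,\qquad y(t,-3\ell)=\phi(-3\ell),\qquad y(0,\cdot)=0 .
\]
As $t\to\infty$, $y$ increases to a steady state $y_\infty\le\phi$. The quotient $y_\infty/\phi$ is bounded and $\phi^2(y_\infty/\phi)'$ is constant, so $y_\infty=\phi$. Hence we can fix $\rho\in(0,b)$ so small that
\[
y(\ell/\rho,\cdot)>\vartheta\phi\ \mbox{ on }[-2\ell,8],\qquad 4\rho/\ell<c_1 .
\]
Choose a smooth $4$-periodic $v_1$ with
\[
\rho\le v_1\le b,\qquad v_1=\rho\ \mbox{ on }[-3\ell,-2\ell],\qquad v_1=b\ \mbox{ on }[-\ell,4-4\ell].
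\]
Its mean speed $4/T_{v_1}(4)$ is less than $c_1$. In this subsection we write $U,g,T$ for $U_{v_1},g_{v_1},T_{v_1}$.

\step1 A lower bound for $U$. By \eqref{fprop}, the function $(1-\eps)e^{-\eps s}y(s,x)$, with $s=t-T(-3\ell)$, is a lower solution for $U$. At $s=\ell/\rho$ the front is at $-2\ell$. So for small $\eps$ we have $U(T(-2\ell),\cdot)\ge\vartheta\phi$ on $[-2\ell,8]$. Since $U$ increases in time and is pulsating, it follows that
\begin{equation}\label{pile}
U\ge\vartheta\phi\quad\mbox{ for all }t\mbox{ and }0\le\xi\le1 .
\end{equation}
Lemma \ref{bar}(i) now gives $\Phi[v_1]<b$ on $\R$.

\step2 A plateau next to the front. Put $z=1-U$. While $g(t)\in[-6\ell,0]$, inequality \eqref{pile} gives
\[
z\le19\ell^2\ \mbox{ on }[g(t),0],\qquad z(t,0)\le\ell^2/32 .
\]
In this region $z_t-z_{xx}\le-(1-\eps)U<-1/2$ wherever $z>\eps$, by \eqref{fprop}. Let $g(t_1)\in[-5\ell,-\ell]$ and $x_1\in[g(t_1),-\ell/2]$. Consider
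\[
\bar z=\eps+\tfrac14(t_1-t)+\tfrac18(x-x_1)^2\quad\mbox{for }t_1-76\ell^2\le t\le t_1,\ g(t)\le x\le0 .
\]
On this time interval $g\ge-6\ell$, because $76b\ell^2\le\ell$. We have $\bar z_t-\bar z_{xx}=-1/2$, and $z\le\bar z$ on the parabolic boundary. So $z-\bar z$ has no positive maximum, and $z(t_1,x_1)\le\eps$.

Thus, for $g(t)\in[-5\ell,-\ell]$ and $0\le\xi\le\ell/2$, we have $0\le z\le\eps$ and $z_t-z_{xx}\le\eps$. Also $z=0$ on the front, and the front needs a time at least $\ell/b$ to go from $-5\ell$ to $-4\ell$. Comparison with the corresponding linear problem and the boundary gradient estimate give
\[
\Phi[v_1]\le C(b,\ell)\,\eps\quad\mbox{ on }[-4\ell,-\ell].
\]
For small $\eps$ this is less than $\rho$. Together with Step 1, we obtain $\Phi[v_1]<v_1$ on $\R$.

\subsection{A fast profile}
Let $A$ be the periodic function of mean zero with $A'=\bar a-a$, and let $\eta=|\bar a|/2$. For a large number $c$ put $v_2=c+A$ and $g=g_{v_2}$. Define
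\begin{gather*}
r(g,\xi)=\int_{g-\xi}^gA(y)\,dy-\eta(\xi-1+e^{-\xi}),\qquad E=(c+c^{-2})\xi+r,\\
\bar q(t,x)=(1-p(g))\,e^{-E(g,\xi)}\quad\mbox{with }g=g(t),\ \xi=x-g(t).
\end{gather*}
Then $\bar q$ is bounded, and
\[
\frac{\bar q_t-\bar q_{xx}-a\bar q}{\bar q}=-\frac{p'(g)v_2(g)}{1-p(g)}-\mathcal N,\qquad
\mathcal N=v_2(g)(E_g-E_\xi)+E_\xi^2-E_{\xi\xi}+a(g+\xi).
\]
Since $r_g+r_\xi-A(g)=-\eta(1-e^{-\xi})$, expansion in $c$ gives, uniformly in $(g,\xi)$,
\begin{gather*}
\mathcal N=-c\eta(1-e^{-\xi})+Q+O(1/c),\\
Q=A(g)(r_g-r_\xi)+r_\xi^2-r_{\xi\xi}+a(g+\xi).
\end{gather*}
The function $Q$ is bounded, Lipschitz and independent of $c$, and
\[
Q(g,0)=A'(g)+\eta+a(g)=-\eta .
\]
Hence $Q\le-\eta+C(1-e^{-\xi})$. We fix $c$ so large that $\mathcal N\le-\eta/2$ and $\min v_2>c_2$. For small $\eps$ we then have $\bar q_t\ge\bar q_{xx}+a\bar q$.

By \eqref{fprop}, $q=U_{v_2}-p$ satisfies $q_t\le q_{xx}+aq$, and $q=\bar q$ on the front. By \eqref{forget}, $U_{v_2}$ is a limit of solutions of \eqref{D} which start from $p$. So $q\le\bar q$, and for small $\eps$
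\[
\Phi[v_2]\ge-p'+(1-p)(v_2+c^{-2})>v_2 .
\]

\subsection{Completion of the proof}
Fix $\eps$ so small that both constructions apply. By \eqref{ext} we have $w_-\le v_1$ and $w_+\ge v_2$. These profiles give the two pulsating waves.

By periodicity, $w_-=\Phi[w_-]\le\Phi[v_1]\le v_1-\eta_1$ for some $\eta_1>0$. Let $u_0$ range over a small ball in $\mathcal X(0)$ centred at $U_{w_-}(0,\cdot)$. Then Lemma \ref{red}(ii) holds with uniform constants, and the profile $v$ describes the solution beyond a fixed point $X_0\ge0$. Given $X>X_0+2$, continuous dependence allows us to shrink the ball so that $v<v_1$ on $[X_0,X]$. At a first point $x>X$ where $v=v_1$, estimate \eqref{almost} and Lemma \ref{LPhi}(i) would give
\[
v(x)\le\Phi[v_1](x)+Ce^{-\mu(x-X_0)}\le v_1(x)-\eta_1+Ce^{-\mu(X-X_0)} .
\]
This is impossible if $X$ was chosen large. So $v<v_1$ on $[X_0,\infty)$, and $\lim g(t)/t<c_1$ throughout the ball. The same argument near $U_{w_+}(0,\cdot)$ gives $v>v_2$, and hence $\lim g(t)/t>c_2$. \qed

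\section{Proof of Theorem \ref{th5}}

\step1 A balance of mass. Put $Z=\delta-p$ and
\[
H(x,u)=(\delta-u)f(x,p(x))-Z(x)f(x,u).
\]
Then $H(x,p(x))=0$, and ${\bf(f_4)}$ says that $H_u\ge\gamma_0>0$ for $p\le u\le\delta$. Let $v\in\V$ and $y=(U_v-p)/Z$. Using $Z''=f(x,p)$, we find
\[
Z^2y_t=(Z^2y_x)_x-H(x,U_v)\quad\mbox{for }x>g_v(t),
\]
with $y=1$ and $Z^2y_x=-\delta Z\Phi[v]$ on the front. Define
\[
\Psi_v(x)=\int_{-\infty}^{T_v(x)}(U_v-p)\,dt,\qquad \mathcal H_v(x)=\int_{-\infty}^{T_v(x)}H(x,U_v)\,dt .
\]
For $X\in\R$ and $0<\eps\le1$ let $\psi(x)=1/\cosh(\eps(x-X))$, so that $|\psi'|,|\psi''|\le\eps\psi$. Multiply the equation for $y$ by $\psi$ and integrate over $\{x>g_v(t)\}$. We integrate by parts twice in $x$, and use $dt=dx/v$ along the front. All terms are integrable by \eqref{tail}, and we obtain
\begin{equation}\label{mass}
\int_\R\psi\,(\mathcal H_v+Z^2)=\int_\R\frac{\delta\psi Z\Phi[v]+\psi'Z^2}{v}+\int_\R\frac{(\psi'Z^2)'}{Z}\,\Psi_v .
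\end{equation}

\step2 An $L^1$ estimate. Let $w$ be a fixed point of $\Phi$, let $v\in\V$, and put $\mathcal E=|v-\Phi[v]|$. Set
\begin{gather*}
v_1=\min\{v,w\},\qquad v_2=\max\{v,w\},\\
S=\frac1{v_1}-\frac1{v_2}=\Big|\frac1v-\frac1w\Big|,\qquad \Delta=\Psi_{v_1}-\Psi_{v_2}.
\end{gather*}
Since $\Phi$ preserves order, $\Phi[v_1]\le v_1+\mathcal E$ and $\Phi[v_2]\ge v_2-\mathcal E$. Therefore
\[
\Phi[v_1]/v_1-\Phi[v_2]/v_2\le2\mathcal E/\underline c .
\]
By Lemma \ref{LPhi}(ii),
\[
\mathcal H_{v_1}-\mathcal H_{v_2}\ge\gamma_0\Delta\ge0,\qquad \int\psi S\le C\int\psi\Delta,
\]
where the last inequality also uses $\psi(x)\le e^2\psi(x')$ for $|x-x'|\le2$. Subtracting \eqref{mass} for $v_2$ from \eqref{mass} for $v_1$ gives
\[
\gamma_0\int\psi\Delta\le C\int\psi\mathcal E+C\eps\int\psi(S+\Delta),
\]
with $C$ independent of $\eps$ and $X$. We fix $\eps<\mu$ so small that the last term can be absorbed on the left. Then
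\begin{equation}\label{L1}
\int_\R\psi\,\Big|\frac1v-\frac1w\Big|\le C\int_\R\psi\,|v-\Phi[v]| .
\end{equation}
If $v$ is also a fixed point, this gives $v=w$. So the wave $(U,G)=(U_w,g_w)$ is unique.

\step3 Convergence. Take $v$ from Lemma \ref{red}(ii). Then $\mathcal E\le C\min\{1,e^{-\mu x}\}$, and \eqref{L1} yields
\[
\int_X^{X+1}S\le Ce^{-\eps X}\quad\mbox{for }X\ge0 .
\]
Hence $T_v-T_w$ converges exponentially at $+\infty$. Since $S$ is uniformly H\"older continuous, $v-w$ also tends to $0$ exponentially. As $g'=v(g)$ and $G'=w(G)$, we obtain the estimates for $g$ and $g'$, with some $t_0$ and $\nu$.

For large $t$ it follows that, with $\sigma=Ce^{-\nu t/2}$,
\[
G(s-t_0-\sigma)\le g(s)\le G(s-t_0+\sigma)\quad\mbox{for }s\ge t/2 .
\]
Compare $u$ with the solutions of \eqref{D} which have these two fronts and start at time $t/2$ from $\inf u$ and $\delta$, respectively. By \eqref{forget},
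\[
U(t-t_0-\sigma,\cdot)-Ce^{-\mu t/2}\le u(t,\cdot)\le U(t-t_0+\sigma,\cdot)+Ce^{-\mu t/2}.
\]
Since $U_t$ is bounded, the theorem follows after decreasing $\nu$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The profile $w$ equals $\lim_n\Phi^n[\bar c]$ for every large $\bar c$, so it is a measurable function of the medium. By uniqueness it is stationary. The number $\inf w>0$ is invariant under translations, hence deterministic. By the ergodic theorem, $T_w(x)/x\to\mathbb E[1/w(0)]$ almost surely. Theorem \ref{th5} gives the conclusion.
\end{proof}

\section{Proof of the results on prescribed fronts in Subsection 3.1}

We use quantitative forms of the strong maximum principle and the Hopf lemma. Let $z\ge0$ be bounded and satisfy $z_t-z_{\xi\xi}-b(t)z_\xi+Kz\ge0$ for $\xi>0$, where $|b|\le b_1$.
\begin{itemize}
\item[(P1)] If $z(\cdot,0)\ge\eta$ on $[t-1,t]$, then $z(t,\xi)\ge c_R\eta$ for $0\le\xi\le R$.
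\item[(P2)] If $z(t_0,\cdot)\ge\eta$ on $[0,1]$, then $z(t,\xi)\ge c_s\eta\xi$ for $0\le\xi\le\frac12$ and $t_0\le t\le t_0+s$.
\end{itemize}
For (P1), compare $z$ with the solution for $b\equiv b_1$ that has boundary value $\eta$ and initial value $0$; this solution decreases in $\xi$. For (P2), compare $z$ with a small multiple of $\eta e^{-N(t-t_0)}\zeta(\xi)$, where $N$ is large and $\zeta$ is smooth, positive in $(0,1)$, symmetric about $\frac12$, and equal to $e^{b_1\xi}-1$ near $0$.

\subsection{Proof of Lemma \ref{LU}}
Write $g=g_v$. Normalize $\varphi\le1$ in ${\bf(f_2)}$, and choose $0<\eps_0<\frac12\inf p$ such that
\begin{equation}\label{stab}
\varphi''+f_u(x,z)\varphi\le-\gamma\varphi\quad\mbox{whenever }|z-p(x)|\le2\eps_0 .
\end{equation}

\step1 Behaviour far from the front. If $u$ solves \eqref{D} for $t>t_0$ and $m\le u(t_0,\cdot)\le\delta$, then for $0<s\le t-t_0$
\begin{equation}\label{far}
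V_m(t-t_0,x)\le u(t,x)\le V_\delta(s,x)+\delta e^{(K+1)s-\xi}.
\end{equation}
The first inequality holds because $V_m\le\delta$. For the second, let $t'\in[t-s,t]$ and compare $u(t',x)-V_\delta(t'-t+s,x)$ with $\delta e^{(K+1)(t'-t+s)-(x-g(t))}$. The latter function solves $z_t=z_{xx}+Kz$ and is at least $\delta$ at $x=g(t')$.

\step2 Existence and \eqref{tail}. Let $u_n$ solve \eqref{D} for $t>-n$, starting from $p$. Then $p\le u_n\le u_{n+1}\le\delta$. The limit $U$ is the smallest solution between $p$ and $\delta$ defined for all $t$, and $U>p$ by the strong maximum principle. For $\sigma>0$ the front $g(\cdot+\sigma)$ lies to the right of $g$, so comparison gives $U(t+\sigma,\cdot)\ge u_n(t,\cdot)$. Hence $U_t\ge0$.

By \eqref{far} and ${\bf(f_2)}$ there is $R_0$ such that $U-p\le\eps_0$ for $\xi\ge R_0$. By \eqref{stab} and $g'>0$, if $\kappa$ is small then $C\varphi e^{-\kappa\xi}$ is an upper solution for $u_n-p$ in $\xi\ge R_0$. So $U-p\le Ce^{-\kappa\xi}$. The upper bounds on the derivatives follow from Schauder estimates near the front, and from interior estimates for the linear equations satisfied by $U-p$ and $U_t$. On the front, $U_t=-g'U_x\ge\underline c\,c_0$ by Lemma \ref{bar}(ii). So (P1) gives $U_t\ge c_R$ for $\xi\le R$.

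\step3 Squeezing. Let $u$ be as in \eqref{forget}. Call a pair $(\sigma,\eps)\in[0,\infty)\times[0,\eps_0]$ \emph{admissible at time $t$} if
\[
U(t-\sigma,\cdot)-\eps\varphi\le u(t,\cdot)\le U(t+\sigma,\cdot)+\eps\varphi\quad\mbox{on }\R .
\]
By \eqref{far} and ${\bf(f_2)}$ there are $s\ge1$ and $R_1$, depending on $m$, such that at time $t_0+s$ we have $u\ge p-\eps_0\varphi/2$ everywhere and $u\le p+\eps_0\varphi$ for $\xi\ge R_1$. By \eqref{tail}, the pair $(\sigma_0,\eps_0)$ is then admissible at this time for some large $\sigma_0=\sigma_0(m)$.

Let $(\sigma,\eps)$ be admissible at a time $t_1\ge t_0+1$, and put $\hat\sigma=\min\{\sigma,1\}$. With $A=2K/c_{R_0}$, define
\begin{gather*}
\eps(t)=\eps e^{-\gamma(t-t_1)},\qquad \sigma(t)=\sigma+A\int_{t_1}^t\eps(t')\,dt',\\
W^\pm(t,x)=U(t\pm\sigma(t),x)\pm\eps(t)\varphi(x).
\end{gather*}
For $x>g(t\pm\sigma(t))$ there is $z$ within $\eps_0$ of $U$ such that
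\[
\pm[W^\pm_t-W^\pm_{xx}-f(x,W^\pm)]=\eps(t)\big[AU_t-(\gamma\varphi+\varphi''+f_u(x,z)\varphi)\big]\ge0 .
\]
Indeed, the inner bracket is nonpositive at distance at least $R_0$ from the front, by \eqref{stab}. At smaller distances it is at most $2K$, while $U_t\ge c_{R_0}$.

By Lemma \ref{bar}(ii), $W^+-u\ge c\hat\sigma$ for $g(t+\sigma/2)\le x\le g(t+\sigma(t))$, and $u-W^-\ge c\hat\sigma$ at $x=g(t)$. Comparison gives $W^-\le u\le W^+$ for $t\ge t_1$. Put $t_2=t_1+1$ and $\sigma_2=\sigma(t_2)=\sigma+B\eps$, where $B=A(1-e^{-\gamma})/\gamma$. By (P1), at time $t_2$,
\begin{align*}
W^+-u&\ge c_R\hat\sigma\quad\mbox{on }[g(t_2+\sigma/2),\,g(t_2+\sigma_2)+R],\\
u-W^-&\ge c_R\hat\sigma\quad\mbox{on }[g(t_2),\,g(t_2)+R].
\end{align*}

Now replace $\sigma_2$ by $\sigma_2-\eta\hat\sigma$, where $0<\eta\le\frac12$. By \eqref{tail}, this changes $U(t_2\pm\sigma_2,\cdot)$ by at most $C\eta\hat\sigma$ everywhere, and by at most $C\eta\hat\sigma e^{-\kappa R}$ to the right of the corresponding interval. To the left of the intervals the required inequalities are trivial, because the function that should be larger equals $\delta$. So if $\eta=\eta(R)$ is small, the pair
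\[
(\sigma',\eps')=\big(\sigma+B\eps-\eta\hat\sigma,\ e^{-\gamma}\eps+C_1\eta\hat\sigma e^{-\kappa R}\big)
\]
satisfies the two inequalities at time $t_2$, with $C_1$ independent of $R$. Fix $R$ so large that
\[
C_1e^{-\kappa R}\le\min\{(1-e^{-\gamma})\eps_0,\ \gamma/(4A)\}.
\]
Then $\eps'\le\eps_0$, so the new pair is admissible. Moreover $N=\sigma+2A\eps/\gamma$ and $N'=\sigma'+2A\eps'/\gamma$ satisfy
\[
N'\le N-B\eps-\eta\hat\sigma/2\le N-c\min\{N,1\}.
\]
On iteration $N$ decays exponentially, and $|u-U|\le CN$ on each unit time interval. This gives the first bound in \eqref{forget}. The second follows from the $L^q$ estimates for $u-U$, which vanishes on the front and solves a linear equation with bounded coefficients. Letting $t_0\to-\infty$ proves the uniqueness of $U_v=U$. \qed

\subsection{Proof of Lemma \ref{LPhi}}
Lemma \ref{bar} gives $\underline c\le\Phi[v]\le\bar c$, and the H\"older bound holds by the choice of $\Lambda_0$. Let $v_n\to v$. By the Schauder estimates, the functions $U_{v_n}$ and their $x$-derivatives are locally precompact in the variables $(t,\xi)$. Every limit equals $U_v$ by uniqueness. This proves continuity.

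Suppose first that $v_1\le v_2$ on $\R$. Shift time so that both fronts reach $x$ at $t=0$, and call the shifted functions $U_i,g_i,T_i$. For $y\le x$,
\[
T_2(y)-T_1(y)=\int_y^xS\ge0 .
\]
Hence $g_2\le g_1$ for $t\le0$, and $z=U_1-U_2\ge0$ there by comparison and \eqref{forget}. Put
\[
I=\int_{x-2\ell}^{x-\ell}S\le\ell/\underline c,\qquad t^*=T_1(x-2\ell)\in[-2\ell/\underline c,\,0).
\]
For $t\le t^*$ we have $g_1(t)-g_2(t)\ge\underline cI$, so $z\ge cI$ on the front $g_1$ by Lemma \ref{bar}(ii). By (P1), for any fixed $R'$ we get $z\ge cI$ for $t\le t^*$ and $0\le\xi\le R'$. Taking $\ell=1$ and $R'=2+\bar c$, and integrating $z(\cdot,x)$ over $[t^*-1,t^*]$, we obtain (ii). For general $\ell$, property (P2) on $[t^*,0]$ gives
\[
\delta\,(\Phi[v_2](x)-\Phi[v_1](x))=z_x(0,x)\ge c_\ell I .
\]

If $v_1\le v_2$ holds only on $[x-R,x]$, apply this inequality with $\min\{v_1,v_2\}$ in place of $v_1$. After a shift in time, the fronts of $v_1$ and $\min\{v_1,v_2\}$ coincide for a time at least $R/\bar c$ before they reach $x$. By \eqref{forget}, the replacement changes $\Phi[v_1](x)$ by at most $Ce^{-\mu R/\bar c}$. Decreasing $\mu$, we obtain (i). \qed

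\end{document}
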